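# Satisfiability in the Alternating-time Game Logic GL: an Optimal Decision Procedure for Two Agents and Undecidability for Three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of satisfiability for the Game Logic GL of Alur, Henzinger and Kupferman. This logic extends ATL\* by allowing any CTL\* formula to describe the outcome tree of a strategy. For two agents the problem is complete for nondeterministic triply exponential time, and satisfiable formulae have models of triply exponential size. The same holds for two-agent ATL with irrevocable perfect-recall strategies. For three or more agents, satisfiability in GL is undecidable, although the valid formulae are recursively enumerable.

**Keywords:** alternating-time temporal logics, game logic, irrevocable strategies, decision procedure, model synthesis, satisfiability

## 1 Introduction

Game Logic (GL) was introduced in [2] together with ATL, ATL\* and the alternating-time $\mu$-calculus. It is different from Parikh's logic of the same name. GL splits the strategic quantifier of ATL\* into a choice of strategy and a separate quantification over the plays which that strategy allows. It can thus express statements such as *"the server has a strategy that keeps the system safe and always leaves the client a way to finish"*. A related logic is MIATL [1], the variant of ATL in which a perfect-recall strategy, once chosen, stays in force.

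Satisfiability is EXPTIME-complete for ATL [28] and for the alternating-time $\mu$-calculus [24], and 2EXPTIME-complete for ATL\* [23]. Model checking GL is 2EXPTIME-complete [2]. To our knowledge, the decidability of satisfiability has remained open for GL and for MIATL.

The closest results concern stronger logics. GL embeds into ATL\* with strategy contexts [7]. Satisfiability for that logic is undecidable [25], but decidable, with non-elementary complexity, on turn-based models and on models with a given finite set of actions [17]. For Strategy Logic it is equivalent to second-order arithmetic [22]. These lower bounds use nested quantification over strategies that GL cannot express, and these upper bounds restrict the models. A next-time logic of two-player games that corresponds to a fragment of GL is axiomatized in [3].

The contribution of this paper is the following theorem. We write $\exp_1(n)=2^n$ and $\exp_{i+1}(n)=2^{\exp_i(n)}$. The *individual fragment* of GL uses only singleton coalitions, the empty coalition and the grand coalition.

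**Theorem 1.1.** *Let $k$ be the number of agents.*

1. *For $k=2$, satisfiability is 3NEXPTIME-complete for GL and for MIATL. Every satisfiable formula of length $n$ has a model of size $\exp_3(O(n))$, and no doubly exponential bound is possible.*
2. *The same holds for the individual fragment of GL, for every $k\ge 2$.*
3. *For $k\ge3$, satisfiability for GL is $\Pi^0_1$-complete and finite satisfiability is $\Sigma^0_1$-complete. Both lower bounds also hold for MIATL.*

Our procedure reduces satisfiability to a finite parity game whose moves are one-step games. It follows the general method of satisfiability games [8, 11, 24] and uses the simulation technique for alternating automata [16, 20]. The matching lower bound shows that a single simultaneous move of two agents can be forced to contain a grid of triply exponential size. The undecidability proof adapts a known argument for three-dimensional modal logic.

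The paper is organized as follows. Section 2 contains the preliminaries. Section 3 decomposes the truth of a GL formula into local conditions and a condition on paths. Section 4 presents the decision procedure, and Section 5 proves its soundness and completeness. Section 6 establishes the complexity bounds, and Section 7 compares the situation with that for ATL\*.

## 2 Preliminaries

We assume familiarity with LTL, CTL\* and automata on infinite words.

### 2.1 Concurrent game models, strategies and outcome trees

Fix a set of agents $\mathrm{Ag}=\{1,\dots,k\}$. A *model* $\mathcal M$ consists of:

- a non-empty set of states, each labelled by a set $L(s)$ of atoms;
- a non-empty set of actions $\mathrm{Act}_a(s)$ for each agent $a$ and state $s$;
- a state $\mathrm{out}(s,\sigma)$ for each state $s$ and profile $\sigma\in\mathrm{Act}_{\mathrm{Ag}}(s)$.

Here $\mathrm{Act}_C(s)=\prod_{a\in C}\mathrm{Act}_a(s)$ for a coalition $C\subseteq\mathrm{Ag}$. The *size* of $\mathcal M$ is the number of pairs $(s,\sigma)$. Models may be infinite, and *finite satisfiability* means satisfiability in a model of finite size.

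For $\alpha\in\mathrm{Act}_C(s)$, let $\mathrm{Out}(s,\alpha)$ be the set of states $\mathrm{out}(s,\sigma)$ such that $\sigma$ extends $\alpha$. For $C=\emptyset$ this is the set of all *successors* of $s$.

A *history* is a non-empty finite sequence of states, each a successor of the preceding one. A *strategy* $F$ of $C$ maps every history to an action of $C$ at its last state. The *outcome tree* $\mathrm{Tr}(s,F)$ consists of the histories $s_0\dots s_l$ with $s_0=s$ and $s_{i+1}\in\mathrm{Out}(s_i,F(s_0\dots s_i))$ for all $i<l$. Each node carries the label of its last state.

### 2.2 The logics GL and MIATL

The state formulae $\varphi$, tree formulae $\theta$ and path formulae $\psi$ of GL are given by

$$
\begin{aligned}
\varphi&::=p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\langle C\rangle\theta,\\
\theta&::=\varphi\mid\neg\theta\mid\theta\wedge\theta\mid\mathsf E\psi,\\
\psi&::=\theta\mid\neg\psi\mid\psi\wedge\psi\mid\mathsf X\psi\mid\psi\,\mathsf U\,\psi .
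\end{aligned}
$$

The quantifier $\langle C\rangle$ is written $\exists\!\exists C$ in [2]. We put $\mathcal M,s\models\langle C\rangle\theta$ iff, for some strategy $F$ of $C$, the root of $\mathrm{Tr}(s,F)$ satisfies $\theta$ as a CTL\* formula. A state formula inside $\theta$ is evaluated in $\mathcal M$, at the last state of the current node.

We use the usual abbreviations $\mathsf A,\mathsf F,\mathsf G$, and put $[C]\theta=\neg\langle C\rangle\neg\theta$. A tree formula $\theta$ used as a state formula stands for $\langle\emptyset\rangle\theta$.

**Example 2.1.** Consider $\langle 1\rangle(\mathsf{EX\,AX}\,p\wedge\mathsf{EX\,AX}\,\neg p)$. Suppose $s$ has a single successor, at which agent 1 chooses between $p$ and $\neg p$. Then the formula is false at $s$. It becomes true if that successor is replaced by two copies between which agent 2 chooses. So successors satisfying the same formulae cannot in general be identified.

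MIATL has the syntax of ATL: atoms, Boolean connectives, and formulae $\langle\!\langle C\rangle\!\rangle\psi$, where $\psi$ is $\mathsf X\varphi$, $\mathsf G\varphi$ or $\varphi\,\mathsf U\,\varphi'$. A formula is evaluated at a history $h$ under a strategy $F$ of a *committed* coalition $B$, which is initially empty. The formula $\langle\!\langle C\rangle\!\rangle\psi$ holds if $F$ extends to a strategy $F'$ of $B\cup C$ such that every continuation of $h$ consistent with $F'$ satisfies $\psi$, with subformulae evaluated under $F'$.

Call a tree formula *elementary* if it is built by Boolean connectives and $\mathsf{AG}$ from atoms and formulae $\mathsf E\psi$ with $\psi$ in LTL. Call a GL formula *plain* if it is built by Boolean connectives and $\mathsf{AG}$ from elementary formulae and formulae $\langle C\rangle\theta$ with $\theta$ elementary.

**Lemma 2.2.** *There are equivalence-preserving translations, computable in polynomial time and of linear size:*

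*(a) from MIATL to GL, if $k\le2$;*

*(b) from plain GL formulae to MIATL, for every $k$.*

*Proof.* If all agents are committed, every history has exactly one continuation. Moreover, the paths from a node of an outcome tree are exactly the continuations obtained by extending the strategy to all agents.

(a) Define a translation $(\cdot)^B$, for the committed coalition $B$, that commutes with Boolean and temporal operators. Let $(\langle\!\langle C\rangle\!\rangle\psi)^B$ be:

- $\langle C\rangle\mathsf A\psi^C$, if $B=\emptyset$;
- $\psi^{\mathrm{Ag}}$, if $B=\mathrm{Ag}$;
- $\mathsf A\psi^B$, if $\emptyset\ne B\ne\mathrm{Ag}$ and $C\subseteq B$;
- $\mathsf E\psi^{\mathrm{Ag}}$ otherwise.

In the last case $B\cup C=\mathrm{Ag}$, because $k\le2$. Correctness follows by induction from the two observations above.

(b) Replace $\mathsf{AG}$ by $\langle\!\langle\emptyset\rangle\!\rangle\mathsf G$, and $\langle C\rangle\theta$ by $\langle\!\langle C\rangle\!\rangle(\bot\,\mathsf U\,\theta)$. Replace $\mathsf E\psi$ by $\langle\!\langle\mathrm{Ag}\rangle\!\rangle(\bot\,\mathsf U\,\psi')$, where $\psi'$ has $\langle\!\langle\emptyset\rangle\!\rangle$ in front of every temporal operator of $\psi$. The same observations give correctness. ∎

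**Remark 2.3.** For $k=1$, GL reduces to CTL\*, because the outcome tree of a strategy of the only agent is a path. Conversely, CTL\* satisfiability reduces to that of plain formulae by naming subformulae with fresh atoms. So both logics are 2EXPTIME-complete for one agent [9, 26].

### 2.3 Games, automata and tilings

A sequence of priorities satisfies the *parity condition* if the greatest priority occurring infinitely often is even. In a parity game, Eve wins the infinite plays that satisfy it and Adam wins the others. A player who cannot move loses.

**Fact 1** [10, 29]. In a parity game with finitely many priorities, on an arbitrary arena, every position is winning for one of the players. Each player has one positional strategy that wins from all of that player's winning positions.

**Fact 2** [21, 27]. An LTL formula of length $n$ has an equivalent nondeterministic Büchi automaton with $2^{O(n)}$ states and one initial state. A nondeterministic Büchi automaton with $r$ states has an equivalent complete deterministic parity automaton with $2^{O(r\log r)}$ states. Both constructions take time polynomial in these bounds and the size of the alphabet.

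A *tile system* is a finite set $T$ with relations $H_1,H_2\subseteq T^2$. Let $H_0$ be the identity on $T$, and put $\delta_0=(0,0)$, $\delta_1=(1,0)$, $\delta_2=(0,1)$. A *tiling* of $\mathbb N^2$ or $\mathbb Z_m^2$ is a map $\tau$ into $T$ with $(\tau(z),\tau(z+\delta_i))\in H_i$ for all $z$ and $i$.

**Fact 3.** The following problem is 3NEXPTIME-hard. Given a tile system, a tile $t^*$ and $n\ge1$ in unary, decide whether $\mathbb Z_m^2$ has a tiling that uses $t^*$, where $m=\exp_2(2^n-1)$.

This follows from [5, Theorem 6.1.2], which reduces time-bounded nondeterministic acceptance to torus tiling with a prescribed segment $w_0\dots w_l$ of one row. To remove the segment, add a new copy $w_i'$ of each $w_i$ with the same constraints. For $i<l$, require in addition that the right neighbour of $w'_i$ be $w'_{i+1}$. Then take $t^*=w_0'$.

**Fact 4** [4, 14]. Whether a tile system tiles $\mathbb N^2$ is $\Pi_1^0$-complete. Whether it tiles $\mathbb Z_m^2$ for some $m$ is $\Sigma^0_1$-complete.

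## 3 Decomposition of GL formulae

We first describe a local certificate for the winning positions of a game. We apply it to path quantifiers in Section 3.2, and to strategy quantifiers in Sections 4 and 5.

### 3.1 Annotations

Consider a graph in which every node has a successor, and a finite set $Q$ whose elements have priorities. A *$Q$-game* on the graph assigns to each position $(s,q)$ a family of *moves*. Each move is a non-empty set of positions $(s',q')$ with $s'$ a successor of $s$. At $(s,q)$, Eve chooses a move and Adam chooses the next position from it. The priority of $(s,q)$ is that of $q$.

An *annotation* assigns a set $W(s)\subseteq Q$ to each node and a relation $R(s,s')\subseteq Q^2$ to each edge. Put

$$R[s,q]=\{(s',q') : s'\text{ is a successor of }s,\ (q,q')\in R(s,s')\}.$$

A *trace* is a sequence of positions in which every position $(s,q)$, unless it is last, is followed by a member of $R[s,q]$. The annotation is *correct* if the following hold for all $(s,q)$.

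- **(A1)** If $(s',q')\in R[s,q]$, then $q\in W(s)$ iff $q'\in W(s')$.
- **(A2)** If $q\in W(s)$, then $R[s,q]$ includes a move at $(s,q)$.
- **(A3)** If $q\notin W(s)$, then $R[s,q]$ intersects every move at $(s,q)$.
- **(A4)** An infinite trace from $(s,q)$ satisfies the parity condition iff $q\in W(s)$.

**Lemma 3.1.** *(a) In a correct annotation, $q\in W(s)$ iff Eve wins from $(s,q)$.*

*(b) Every $Q$-game has a correct annotation in which $R[s,q]$ is itself a move whenever $q\in W(s)$.*

*Proof.* (a) If $q\in W(s)$, then by (A1) and (A2) Eve can keep the play on an infinite trace. She wins by (A4). If $q\notin W(s)$, then by (A1) and (A3) Adam can keep the play on a trace. Either Eve gets stuck or he wins by (A4).

(b) Take the positional strategies of Fact 1, and let $W$ record Eve's winning positions. At such a position let $R[s,q]$ be her chosen move. At any other position let it be the set of Adam's answers to all moves. Every trace is then consistent with the strategy of the player who wins at its first position, and (A1)–(A4) follow. ∎

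Let the nodes be labelled by subsets of a finite set $P$ of atoms. A *letter* is a triple $(V,W,R)$ with $V\subseteq P$, $W\subseteq Q$ and $R\subseteq Q^2$. A path in an annotated graph spells a word of letters. Each letter records the label of a node, its set $W$, and the relation on the edge by which the path enters it. The relation in the first letter is arbitrary.

A word $(V_i,W_i,R_i)_{i\ge0}$ is *good* if the following holds for every $i$: a sequence $q_iq_{i+1}\dots$ with $(q_j,q_{j+1})\in R_{j+1}$ for all $j\ge i$ satisfies the parity condition iff $q_i\in W_i$. Thus (A4) says that all paths spell good words.

**Lemma 3.2.** *The good words are recognized by a deterministic parity automaton with $2^{\mathrm{poly}(|Q|)}$ states, constructible in time $2^{\mathrm{poly}(|P|+|Q|)}$.*

*Proof.* A Büchi automaton for the complement guesses $i$ and an offending sequence, and remembers whether $q_i\in W_i$. Later it guesses the greatest recurring priority and verifies it. It has $O(|Q|^2)$ states. Determinize it by Fact 2, and complement it by adding one to every priority. ∎

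### 3.2 Cover automata for tree formulae

A *cover automaton* over $P$ has a finite set $Q$ of states with priorities, initial states $I\subseteq Q$, and transitions $\Delta\subseteq Q\times2^P\times2^Q$.

A *run* on a labelled tree without leaves assigns one state $r(v)$ to every node $v$, so that

$$\bigl(r(v),\ L(v),\ \{r(v'):v'\text{ is a child of }v\}\bigr)\in\Delta .$$

It is *accepting* if it starts in $I$ and every branch satisfies the parity condition. Transitions mention only the *set* of states of the children, which will be essential in Lemma 5.1.

**Lemma 3.3.** *Let $\theta$ be a CTL\* formula over $P$, with $|\theta|,|P|\le n$. There is a cover automaton with $\exp_2(O(n))$ states that accepts exactly the trees satisfying $\theta$. It can be constructed, with $\Delta$ as a table, in time $\exp_3(O(n))$.*

*Proof.* Replace each subformula $\mathsf E\psi$ by a new atom $e_\psi$, starting with the innermost ones. Each $\psi$ becomes an LTL formula $\psi'$, and $\theta$ becomes a Boolean formula $\theta'$, over an enlarged set $P^+$ of atoms. Let $B$ be the disjoint union of Büchi automata for the formulae $\psi'$, with initial states $b_\psi$. Give accepting states priority 2 and the others priority 1.

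On a tree labelled over $P^+$, consider the following $B$-game. The moves at $(v,b)$ are the singletons $\{(v',b')\}$ in which $v'$ is a child of $v$ and $b'$ is a successor of $b$ on the label of $v$. Eve wins from $(v,b_\psi)$ iff some path from $v$ satisfies $\psi'$.

By Lemma 3.1 and induction on subformulae, a tree satisfies $\theta$ iff its labelling can be extended to $P^+$ and correctly annotated so that:

- the root satisfies $\theta'$;
- $e_\psi$ holds at a node $v$ iff $b_\psi\in W(v)$.

In this game, (A1)–(A3) at $v$ depend only on the letter of $v$ and the set of letters of its children. Indeed, (A2) asks for some child whose relation contains a suitable pair, while (A1) and (A3) impose a condition on every child.

Let $\delta$ and $d_0$ be the transition function and initial state of the automaton of Lemma 3.2 for $P^+$ and $B$. The cover automaton is defined as follows.

- Its states are the pairs $(\ell,d)$, where $d$ is a state of that automaton and $\ell=(V,W,R)$ is a letter with $e_\psi\in V\Leftrightarrow b_\psi\in W$ for all $\psi$. The priority of $(\ell,d)$ is that of $d$.
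- The state $(\ell,d)$ is initial if $V\models\theta'$ and $d=\delta(d_0,\ell)$.
- Its transitions are the triples $((\ell,d),V\cap P,Z)$ such that $d'=\delta(d,\ell')$ for all $(\ell',d')\in Z$, and $\ell$ together with the letters in $Z$ satisfies (A1)–(A3).

Accepting runs correspond exactly to the annotated extensions described above. The bounds follow from $|B|=2^{O(n)}$. ∎

### 3.3 The evaluation game

Fix a GL formula $\varphi$ of length $n$. Replace each subformula $\chi$ of the form $\langle C\rangle\theta$ by a new atom $p_\chi$, starting with the innermost ones. Then $\varphi$ becomes a Boolean formula $\varphi'$. Each $\chi$ gives a formula $\langle C_\chi\rangle\theta_\chi$, in which $\theta_\chi$ is a CTL\* formula. Let $P$ be the set of old and new atoms.

Call a model labelled over $P$ *faithful* if $p_\chi\leftrightarrow\langle C_\chi\rangle\theta_\chi$ holds at all states, for all $\chi$. Every model can be made faithful by labelling it with the new atoms. In a faithful model, $\varphi$ and $\varphi'$ hold at the same states. Both claims follow by induction on subformulae.

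Let $Q$ and $\Delta$ be the disjoint unions of the state sets and transitions of the cover automata for the formulae $\theta_\chi$. Let $I_\chi$ be the initial states for $\theta_\chi$. Put $C_q=C_\chi$ when $q$ belongs to the automaton for $\theta_\chi$.

The *evaluation game* on a model is the following $Q$-game. The moves at $(s,q)$ are the graphs of the functions

$$f:\mathrm{Out}(s,\alpha)\to Q\qquad\text{with }\alpha\in\mathrm{Act}_{C_q}(s)\text{ and }(q,L(s),\operatorname{ran}f)\in\Delta .$$

**Lemma 3.4.** *$\mathcal M,s\models\langle C_\chi\rangle\theta_\chi$ iff Eve wins the evaluation game from $(s,q)$ for some $q\in I_\chi$.*

*Proof.* Let $r$ be an accepting run on $\mathrm{Tr}(s,F)$. After a play that has visited the sequence of states $h$, Eve uses the action $F(h)$ and the function $s'\mapsto r(hs')$. All resulting plays follow branches of the run, so she wins.

Conversely, fix a winning strategy from $(s,q)$. Since moves are graphs of functions, a play consistent with this strategy is determined by its sequence of states. The actions underlying Eve's moves therefore define a strategy $F$ of $C_\chi$, which we extend arbitrarily to the other histories. Her functions define an accepting run on $\mathrm{Tr}(s,F)$. Now apply Lemma 3.3. ∎

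## 4 Game-based decision procedure for GL

Let $\Lambda$ be the set of letters $(V,W,R)$ over $P$ and $Q$ such that

$$p_\chi\in V\iff W\cap I_\chi\ne\emptyset\qquad\text{for all }\chi .$$

Let $D$, $\delta$ and $d_0$ be the states, transition function and initial state of the automaton of Lemma 3.2 for $P$ and $Q$. We have $|Q|\le\exp_2(O(n))$ and $|\Lambda|,|D|\le\exp_3(O(n))$.

**Definition 4.1.** A *form* is a function $g:\prod_{a\in\mathrm{Ag}}\mathrm{Act}_a\to\Lambda$, for some non-empty sets $\mathrm{Act}_a$. It is *finite* if these sets are finite. For an action $\alpha$ of a coalition, $g[\alpha]$ is the set of values of $g$ on the profiles extending $\alpha$.

Given $\ell=(V,W,R)\in\Lambda$ and $q\in Q$, a *$q$-choice* is a function $f:g[\alpha]\to Q$ with $\alpha\in\mathrm{Act}_{C_q}$ and $(q,V,\operatorname{ran}f)\in\Delta$. It *agrees* with a letter $\ell'=(V',W',R')$ of its domain if $(q,f(\ell'))\in R'$.

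The form $g$ *fits* $\ell$ if the following hold for all $q\in Q$.

- **(F1)** If $(V',W',R')\in\operatorname{ran}g$ and $(q,q')\in R'$, then $q\in W$ iff $q'\in W'$.
- **(F2)** If $q\in W$, then some $q$-choice agrees with every letter of its domain.
- **(F3)** If $q\notin W$, then every $q$-choice agrees with some letter of its domain.

These conditions depend on $g$ only through its range and the families $\{g[\alpha]:\alpha\in\mathrm{Act}_{C_q}\}$.

**Definition 4.2.** The *satisfiability game* $\mathcal G_\varphi$ has the positions $(\ell,d)\in\Lambda\times D$, with the priority of $d$. At $(\ell,d)$, Eve chooses a form $g$ that fits $\ell$. Adam then chooses $\ell'\in\operatorname{ran}g$, and the play continues at $(\ell',\delta(d,\ell'))$. The *initial* positions are the pairs $(\ell,\delta(d_0,\ell))$ with $\ell=(V,W,R)$ and $V\models\varphi'$.

Thus Eve wins an infinite play from an initial position iff its letters form a good word. Only the range of her form affects the play, so $\mathcal G_\varphi$ is in effect a finite game.

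The procedure declares $\varphi$ satisfiable if Eve wins from some initial position. Section 6.1 makes this test effective for the individual fragment, by bounding the forms that she needs.

## 5 Soundness, completeness and model synthesis

**Lemma 5.1 (Soundness).** *If $\varphi$ is satisfiable, then Eve wins $\mathcal G_\varphi$ from an initial position. If $\varphi$ has a model with finite action sets, she wins using only finite forms.*

*Proof.* Take a faithful model and a state $s_0$ satisfying $\varphi'$. Annotate the evaluation game as in Lemma 3.1(b). For an edge $(s,s')$ put

$$\ell_s(s')=\bigl(L(s'),W(s'),R(s,s')\bigr).$$

This letter lies in $\Lambda$ by faithfulness and Lemmas 3.1(a) and 3.4. Define the form $g_s(\sigma)=\ell_s(\mathrm{out}(s,\sigma))$. Then $g_s[\alpha]$ is the image of $\mathrm{Out}(s,\alpha)$ under $\ell_s$.

We claim that $g_s$ fits every letter whose first two components are $L(s)$ and $W(s)$. Condition (F1) follows from (A1).

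For (F2), let $q\in W(s)$. Then $R[s,q]$ is a move, that is, the graph of a function $f:\mathrm{Out}(s,\alpha)\to Q$. For $s'\in\mathrm{Out}(s,\alpha)$, the value $f(s')$ is the *only* $q'$ with $(q,q')\in R(s,s')$. Hence $f(s')$ is determined by $\ell_s(s')$, and $f=f'\circ\ell_s$ for some $f':g_s[\alpha]\to Q$. The functions $f$ and $f'$ have the same range. So $f'$ is a $q$-choice, and it agrees with every letter of its domain.

For (F3), let $q\notin W(s)$ and let $f':g_s[\alpha]\to Q$ be a $q$-choice. The function $f'\circ\ell_s$ on $\mathrm{Out}(s,\alpha)$ has the same range as $f'$, so its graph is a move. By (A3) it intersects $R[s,q]$, say at the successor $s'$. Then $f'$ agrees with $\ell_s(s')$. This proves the claim.

Eve starts with the letter $(L(s_0),W(s_0),\emptyset)$ and keeps track of a current state $s$. She plays $g_s$. When Adam answers with $\ell'$, she moves to a successor $s'$ with $\ell_s(s')=\ell'$. The resulting word is spelled by a path of the model, so it is good by (A4). ∎

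The form $g_s$ identifies successors that have the same letter. The two copies in Example 2.1 are kept apart, because Eve's winning move assigns them different automaton states and the letters record this.

**Lemma 5.2 (Completeness).** *Suppose Eve wins $\mathcal G_\varphi$ from an initial position using forms from some class. Then $\varphi$ has a model with at most $|\Lambda||D|$ states, in which the action sets at each state are those of a form in that class.*

*Proof.* By Fact 1 she has a positional winning strategy. Take as states the positions reachable from the initial one under this strategy. Let $s=(\ell,d)$ be such a position, with $\ell=(V,W,R)$, and let $g$ be her form there. Give $s$ the label $V$ and the action sets of $g$, and put

$$\mathrm{out}(s,\sigma)=\bigl(g(\sigma),\delta(d,g(\sigma))\bigr).$$

Annotate $s$ with $W$, and every edge entering $s$ with $R$.

The successors of $s$ correspond bijectively to the letters in $\operatorname{ran}g$. Under this bijection the moves at $(s,q)$ are the $q$-choices. So (F1)–(F3) are exactly (A1)–(A3) for the evaluation game.

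Every path of the model is a suffix of a play won by Eve, and suffixes of good words are good. Hence (A4) holds too.

By Lemmas 3.1(a) and 3.4 and the definition of $\Lambda$, the model is faithful. The initial position satisfies $\varphi'$, and therefore $\varphi$. ∎

## 6 Complexity

### 6.1 The upper bound

The next construction is a variant, with polynomially many actions, of the representation of basic powers in [3]. Selecting an agent by a modular sum is a familiar device in ATL tableaux [13].

**Lemma 6.1.** *Let $k\ge2$ and let $\varphi$ belong to the individual fragment. If a form $g$ fits $\ell$, then so does a form with the same range and at most $k|\Lambda|(|\Lambda|+|Q|)$ actions per agent.*

*Proof.* Let $X=\operatorname{ran}g$. For each agent $a$ choose a family $\mathcal Y_a\subseteq\{g[\alpha]:\alpha\in\mathrm{Act}_a\}$ such that:

- $\bigcup\mathcal Y_a=X$;
- $\mathcal Y_a$ contains the domain of a witness for (F2), for each $q\in W$ with $C_q=\{a\}$.

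At most $|\Lambda|+|Q|$ sets are needed. Any sets $Y_1\in\mathcal Y_1,\dots,Y_k\in\mathcal Y_k$ have a common element, namely the value of $g$ on a corresponding profile.

Give agent $a$ the new action set $\mathcal Y_a\times X\times\mathbb Z_k$. For a profile $(Y_a,x_a,i_a)_{a\in\mathrm{Ag}}$, let $b$ be the agent congruent to $\sum_a i_a$ modulo $k$. The new form $g'$ returns $x_b$ if $x_b\in\bigcap_aY_a$. Otherwise it returns some fixed element of this intersection.

Clearly $g'[(Y_a,x_a,i_a)]\subseteq Y_a$. Conversely, let $y\in Y_a$. The other agents can all choose sets containing $y$, propose $y$, and choose their numbers so that $b\ne a$. Hence $g'[(Y_a,x_a,i_a)]=Y_a$.

It follows that $\operatorname{ran}g'=X$. The empty and grand coalitions therefore have the same families of outcome sets in $g$ and $g'$. Each single agent has a subfamily that retains the witnesses for (F2). So $g'$ fits $\ell$. ∎

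**Theorem 6.2.** *For every $k\ge2$, satisfiability for the individual fragment is in 3NEXPTIME. Its satisfiable formulae have models of size $\exp_3(O(n))$.*

*Proof.* By Lemmas 5.1, 5.2 and 6.1, $\varphi$ is satisfiable iff Eve wins from an initial position using forms bounded as in Lemma 6.1. Lemma 5.2 then gives a model of the stated size.

The algorithm guesses a set of positions that contains an initial one, and a bounded form for each of them. It verifies that:

1. the set is closed under Adam's choices;
2. no cycle of the resulting graph has an odd greatest priority;
3. each form fits the letter of its position.

The first two tests, and (F1), take time polynomial in the size of the guess.

To test (F2), or to find a violation of (F3), go through all $q$, $\alpha$ and $Z$ with $(q,V,Z)\in\Delta$. We must decide whether there is a surjection $f:g[\alpha]\to Z$ with $f(\ell')\in Z_{\ell'}$ for all $\ell'$. Here $Z_{\ell'}\subseteq Z$ consists of the values that agree with $\ell'$ when testing (F2), and of those that disagree when testing (F3).

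Such an $f$ exists iff every $Z_{\ell'}$ is non-empty and the associated bipartite graph has a matching covering $Z$. This is decidable in polynomial time. There are at most $2^{|Q|}$ sets $Z$, so the total time is $\exp_3(O(n))$. ∎

### 6.2 The lower bound

**Theorem 6.3.** *For every $k\ge2$, satisfiability is 3NEXPTIME-hard for plain formulae that use only the coalitions $\emptyset$, $\{1\}$ and $\{2\}$.*

We reduce from the problem in Fact 3. Put

$$N=2^n,\qquad K=2^{N-1},\qquad m=2^K.$$

At one state of the intended model, agents 1 and 2 each choose a point of $\mathbb Z_m^2$, much as in the lower bound for $\mathrm{S5}^2$ [19]. Coordinates have $K$ binary digits, so points are too long to be compared directly. Instead, each agent goes on to spell an *address* $u<K$ in $N-1$ steps, and the model reveals the digits of that agent's point at address $u$. Quantifying over strategies then lets us compare digits revealed on different branches.

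Our use of marked positions goes back to [26]. Universal quantification over strategies also accounts for an exponential in module checking [6].

**Atoms.** Let $j\in\{1,2\}$ range over the two agents and $i\in\{1,2\}$ over the two coordinates. We use:

- clock bits $c_0,\dots,c_{n+1}$ and a mark $\mathit{mk}$;
- address bits $a_j$;
- digits $x_j^i$ and carries $y_j^i$, which for each $j$ form a set $P_j$ of four atoms;
- tile atoms $t_j$ for $t\in T$;
- flags $r_0,r_1,r_2$.

The *carry* of a number at address $u$ is 1 iff all its digits below $u$ are 1. Adding one modulo $m$ replaces each digit by its exclusive or with the carry.

**Abbreviations.** Let $\mathit{clock}$ be a standard LTL formula, of size polynomial in $n$, saying that the clock counts from $0$ to $2N$ and then stays at $2N$. The following conditions are short Boolean formulae.

| Formula | Value of the clock |
|---|---|
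| $\mathit{pre}$ | less than $N$ |
| $\mathit{mat}$ | $N-1$ |
| $\mathit{ent}$ | $N$ |
| $\mathit{adr}$ | $N+1,\dots,2N-1$ |
| $\mathit{last}$ | $2N-1$ |

The values of $a_j$ at the $\mathit{adr}$ positions of a path spell an address $u_j$, least significant bit first. Define

$$
\begin{aligned}
\mathit{clean}&=\mathsf G\neg\mathit{mk}, &
\mathit{fin}(\beta)&=\mathsf F(\mathit{last}\wedge\beta),\\
\mathit{first}(\beta)&=\neg\mathit{mk}\ \mathsf U\ (\mathit{mk}\wedge\beta), &
\mathit{zero}&=\mathsf G(\mathit{adr}\to\neg a_1),\\
\mathit{eq}&=\mathsf G(\mathit{adr}\to(a_1\leftrightarrow a_2)),
\end{aligned}
$$

$$\mathit{next}=\mathsf X\bigl((\mathit{adr}\wedge\neg a_1\wedge a_2)\ \mathsf U\ (\mathit{adr}\wedge a_1\wedge\neg a_2\wedge\mathsf X\,\mathit{eq})\bigr).$$

At time $N$, the formulae $\mathit{zero}$, $\mathit{eq}$ and $\mathit{next}$ say that $u_1=0$, $u_1=u_2$ and $u_1=u_2+1$, respectively. For a bit $b$, write $a_j=b$ for the corresponding literal, and put

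$$
\begin{aligned}
\mathit{probe}_j(b)&=\mathsf E\Bigl(\mathit{first}(a_j=b)\wedge\bigwedge_{l<n}\bigl(c_l\leftrightarrow\mathit{first}(c_l)\bigr)\Bigr),\\
\mathit{agree}_j&=\mathsf{AG}\bigl(\mathit{pre}\to\neg(\mathit{probe}_j(0)\wedge\mathit{probe}_j(1))\bigr).
\end{aligned}
$$

Marks will occur only at $\mathit{adr}$ positions. So at time $l<N$, the formula $\mathit{probe}_j(b)$ says that some path has its first mark at time $N+l$ and has $a_j=b$ there. Finally, let

$$
\begin{aligned}
\rho_0&=\bigwedge_{i=1,2}(x_2^i\leftrightarrow x_1^i)\wedge(y_2^i\leftrightarrow y_1^i),\\
\rho_i&=\bigl(x_2^i\leftrightarrow(x_1^i\oplus y_1^i)\bigr)\wedge\bigl(x_2^{3-i}\leftrightarrow x_1^{3-i}\bigr)\qquad(i=1,2).
\end{aligned}
$$

Let $\mathit{one}_j$ say that exactly one of the atoms $t_j$ holds.

**The formula.** Let $\Phi$ be the conjunction of the following formulae, for $j=1,2$.

$$\mathsf A\bigl(\mathit{clock}\wedge\mathsf G(\mathit{mk}\to\mathit{adr})\bigr)\tag{1}$$

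$$\mathsf{AG}\Bigl((\mathit{ent}\vee\mathit{adr})\wedge\neg\mathit{last}\ \to\ [j](\mathsf{AX}a_j\vee\mathsf{AX}\neg a_j)\wedge\bigwedge_{b_1,b_2}\mathsf{EX}(\neg\mathit{mk}\wedge a_1=b_1\wedge a_2=b_2)\Bigr)\tag{2}$$

$$[j]\Bigl(\mathit{agree}_j\to\bigwedge_{p\in P_j}\neg\bigl(\mathsf E(\mathit{clean}\wedge\mathit{fin}(p))\wedge\mathsf E(\mathit{clean}\wedge\mathit{fin}(\neg p))\bigr)\Bigr)\tag{3}$$

$$\mathsf{AG}\Bigl(\mathit{ent}\to\bigwedge_{i=0}^2\bigl(r_i\leftrightarrow\mathsf A(\mathit{clean}\wedge\mathit{eq}\to\mathit{fin}(\rho_i))\bigr)\Bigr)\tag{4}$$

$$\mathsf{AG}\Bigl(\mathit{ent}\wedge r_0\to\mathsf A\Bigl(\mathit{clean}\to\bigwedge_{i=1,2}\bigl(\mathit{zero}\to\mathit{fin}(y_1^i)\bigr)\wedge\bigl(\mathit{next}\to\mathit{fin}(y_1^i\leftrightarrow(y_2^i\wedge x_2^i))\bigr)\Bigr)\Bigr)\tag{5}$$

$$\mathsf{AG}\Bigl(\mathit{ent}\to\mathit{one}_j\wedge\bigwedge_{i=0}^2\Bigl(r_i\to\bigvee_{(t,t')\in H_i}(t_1\wedge t'_2)\Bigr)\Bigr)\tag{6}$$

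$$\mathsf{AG}\Bigl(\mathit{mat}\to\mathsf{EX}\,t_1^*\wedge[1](\mathsf{EX}r_1\wedge\mathsf{EX}r_2)\wedge[j]\Bigl(\mathsf{EX}r_0\wedge\mathsf{EX}\neg r_0\wedge\bigvee_{t\in T}\mathsf{AX}\,t_j\Bigr)\Bigr)\tag{7}$$

The formula $\Phi$ is plain and can be computed in polynomial time. The next two lemmas prove Theorem 6.3.

**Lemma 6.4.** *If $\mathbb Z_m^2$ has a tiling $\tau$ that uses $t^*$, then $\Phi$ is satisfiable.*

*Proof.* We build a model whose states remember all earlier choices and carry the appropriate clock value. Agents other than 1 and 2 always have a single action.

- Times $0,\dots,N-1$ form a single path.
- At time $N-1$, agent $j$ chooses $z_j\in\mathbb Z_m^2$. The resulting state carries the tile atoms $\tau(z_j)_j$, and carries $r_i$ iff $z_2=z_1+\delta_i$.
- At each time $N,\dots,2N-2$, agent $j$ chooses the next value of $a_j$ and chooses whether to mark. The next state carries $\mathit{mk}$ iff at least one agent marks.
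- At time $2N-1$, the atoms in $P_j$ show the digits and carries of $z_j$ at address $u_j$.
- The play then enters a sink with clock value $2N$.

All other atoms are false. Formulae (1), (2) and (4)–(7) hold by construction.

For (3), take a strategy of agent $j$ whose outcome tree satisfies $\mathit{agree}_j$. All its paths have the same point $z_j$. Suppose two clean paths of the tree differ in $a_j$ at time $N+l$.

On each of these paths, let the other agent mark in the step leading to time $N+l$. Choices are simultaneous, so this does not change $a_j$ at that time. We obtain two paths of the outcome tree that witness $\mathit{probe}_j(0)$ and $\mathit{probe}_j(1)$ at the unique node of time $l$. This contradicts $\mathit{agree}_j$.

Thus all clean paths have the same address $u_j$, and hence reveal the same values of $P_j$. ∎

**Lemma 6.5.** *If $\Phi$ is satisfiable, then $\mathbb Z_m^2$ has a tiling that uses $t^*$. Moreover, in every model of $\Phi$, agent 1 has at least $m^2$ actions at some state.*

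*Proof.* Fix a history $h$ that starts at a state satisfying $\Phi$ and ends at time $N-1$, in a state $s$. Call the actions of agent 1 at $s$ *rows*, those of agent 2 *columns*, and the successors of $s$ *entries*. The entries of a row or column $\alpha$ are the members of $\mathrm{Out}(s,\alpha)$.

Every entry belongs to some row and some column, and every row shares an entry with every column. By (1) and (2), from every entry there is a clean path with any prescribed pair of addresses.

*Claim.* Let $\alpha$ be a row and $u$ an address. All clean paths from entries of $\alpha$ with $u_1=u$ reveal the same values of $P_1$ at time $2N-1$. The same holds for columns, $u_2$ and $P_2$.

First let $\pi$ and $\pi'$ be two such paths from *different* entries. Define a strategy of agent 1 as follows.

- On proper prefixes of $h$, play an action that allows the next state of $h$.
- At $h$, play $\alpha$.
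- On longer prefixes of $h\pi$ or $h\pi'$, play an action that allows the next state of that path. There is no conflict, since the two paths separate immediately after $h$.
- On every other history ending at a time in $[N,2N-2]$, play an action that forces the next value of $a_1$ to be the one prescribed by $u$. Such an action exists by (2).
- Elsewhere play arbitrarily.

By (2), the actions chosen along $\pi$ and $\pi'$ also force the values prescribed by $u$. So every path of the outcome tree has $u_1=u$, and $\mathit{agree}_1$ holds. The tree contains $h\pi$ and $h\pi'$, which are clean. By (3) they reveal the same values.

By (7), the row $\alpha$ has at least two entries. Hence two paths from the same entry can both be compared with a path from another entry. The argument for columns is symmetric, and the claim is proved.

Each row and each column therefore determines two digit functions and two carry functions on addresses. Its digit functions define a point $z(\alpha)\in\mathbb Z_m^2$.

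By (7), every row and every column has an entry with $r_0$. By (4), a row and a column containing such an entry have the same four functions. By (5) and induction on addresses, their carry functions are the true carries of their digit functions. So all rows and columns have correct carries.

Now (4) gives, at every entry common to a row $\alpha$ and a column $\beta$,

$$r_i\text{ holds}\iff z(\beta)=z(\alpha)+\delta_i\qquad(i=0,1,2).\tag{8}$$

By (7) and (8), rows and columns define the same set of points, and this set is closed under adding $\delta_1$ and $\delta_2$. It is non-empty, so it is all of $\mathbb Z_m^2$. In particular, there are at least $m^2$ rows.

By (6) and (7), each row and each column has a unique tile. By (6) and (8), a row and a column with the same point have the same tile. Hence the tile depends only on the point. Applying (6) and (8) with $i=1,2$ shows that this assignment is a tiling. It uses $t^*$ by (7). ∎

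Take a tile system with a single tile that matches itself. Then $\Phi$ is satisfiable and has length polynomial in $n$, but all its models have size at least $\exp_3(n-1)$.

For $k=2$, the individual fragment is the whole of GL. Thus Theorems 6.2 and 6.3, this observation and Lemma 2.2 prove items 1 and 2 of Theorem 1.1.

### 6.3 Three or more agents

**Theorem 6.6.** *For $k\ge3$, satisfiability for GL is $\Pi^0_1$-complete and finite satisfiability is $\Sigma^0_1$-complete. The lower bounds hold for plain formulae.*

*Proof. Upper bounds.* Fix $\ell\in\Lambda$ and $X\subseteq\Lambda$. Describe a form by a $k$-sorted structure with one $k$-ary predicate for each letter. For each of the finitely many sets $Y\subseteq\Lambda$, the condition $g[\alpha]=Y$ is first-order. So "$g$ has range $X$ and fits $\ell$" is expressed by a computable first-order sentence.

By the completeness theorem, we can enumerate the pairs $(\ell,X)$ for which no such form exists. Start with the finite game in which Eve may choose any non-empty range $X$, and delete her options as they are enumerated. After finitely many deletions the game is $\mathcal G_\varphi$, and deletions can only harm Eve.

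By Lemmas 5.1 and 5.2, $\varphi$ is therefore unsatisfiable iff, at some stage, she loses from all initial positions. This is a $\Sigma^0_1$ condition, so satisfiability is in $\Pi^0_1$.

By the same lemmas, $\varphi$ is finitely satisfiable iff Eve wins from an initial position using finite forms. Such a positional strategy can be found by enumeration, so finite satisfiability is in $\Sigma^0_1$.

*Lower bounds.* We adapt the three-dimensional argument of [18], versions of which were used for group agency [15] and strategy contexts [25].

Let $B_1=\{1\}$, $B_2=\{2\}$ and $B_0=\{3,\dots,k\}$. Say that an atom $p$ *ignores* $B$ if $[\mathrm{Ag}\setminus B](\mathsf{AX}p\vee\mathsf{AX}\neg p)$ holds. This means that the value of $p$ at the next state does not depend on the action of $B$.

Given a tile system, use three copies of the tile atoms and four further atoms $o_1,o_2,e_1,e_2$. Let $\Psi$ be the plain formula stating the following.

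- Every successor carries exactly one tile from each copy. Call these tiles $\tau_0,\tau_1,\tau_2$.
- For $i=0,1,2$, the atoms of copy $i$ ignore $B_i$.
- For $i=1,2$, the atoms $o_i$ and $e_i$ ignore $B_{3-i}$, and $[B_i]\mathsf{EX}\,o_i\wedge[B_0]\mathsf{EX}\,e_i$ holds.
- For $i=1,2$, at every successor, $o_i$ implies $\tau_i=\tau_0$, and $e_i$ implies $(\tau_i,\tau_0)\in H_i$.

Suppose $\Psi$ holds at a state. Write $\alpha,\beta,\gamma$ for actions of $B_1,B_2,B_0$, respectively. For each $\alpha$, choose $\gamma$ with $o_1(\alpha,\gamma)$, and then choose $f_1(\alpha)$ with $e_1(f_1(\alpha),\gamma)$. For every $\beta$ we have

$$\tau_1(\beta,\gamma)=\tau_0(\alpha,\beta)\qquad\text{and}\qquad\bigl(\tau_1(\beta,\gamma),\tau_0(f_1(\alpha),\beta)\bigr)\in H_1.$$

Define $f_2$ symmetrically. For any $\alpha$ and $\beta$, the map $(l,l')\mapsto\tau_0(f_1^l(\alpha),f_2^{l'}(\beta))$ then tiles $\mathbb N^2$. If the action sets are finite, choose $\alpha$ and $\beta$ on cycles of $f_1$ and $f_2$. The tiling is then periodic in both directions and yields a tiling of some $\mathbb Z_m^2$.

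Conversely, let $\tau$ tile $G^2$, where $G$ is $\mathbb N$ or $\mathbb Z_m$. Let agents 1, 2 and 3 choose $v_1,v_2,w\in G$, and give the other agents one action each. The resulting state is a sink with

$$\tau_0=\tau(v_1,v_2),\qquad\tau_1=\tau(w,v_2),\qquad\tau_2=\tau(v_1,w).$$

It carries $o_i$ iff $v_i=w$, and $e_i$ iff $v_i=w+1$. This model satisfies $\Psi$, and it is finite if $G$ is finite. Fact 4 gives both lower bounds. ∎

Together with Lemma 2.2(b), this proves item 3 of Theorem 1.1.

**Remark 6.7.** The formula $\Psi$ uses only the temporal operator $\mathsf X$, and can be written in the socially friendly coalition logic of [12]. For three or more agents, the reduction is thus incompatible with the decidability of that logic stated there.

## 7 Concluding remarks

We have shown that satisfiability for GL is 3NEXPTIME-complete with two agents and undecidable with three or more. Undecidability requires coalitions outside the individual fragment, since that fragment is decidable for every number of agents.

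The two-agent bound exceeds the one for ATL\* [23] for two reasons. First, a strategy must be combined with a run of a nondeterministic tree automaton, and universal strategy quantification then requires a second determinization. Second, an ATL\* formula constrains only the sets of outcomes that a coalition can enforce, so a one-step game can be built from the current obligations by a fixed rule [13]. A GL formula also constrains the outcomes that every action must leave open. The one-step game then has to be guessed, and Section 6.2 shows that this guess can encode a tiling of triply exponential size.

Two questions remain open. Theorem 6.6 shows that the validities of GL over arbitrary models are recursively enumerable, but gives no explicit axiomatization. For MIATL with three or more agents we have proved undecidability, but have not determined its exact degree over arbitrary models.
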